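\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\PB}[2]{\{#1\,,\,#2\}}

\begin{document}

\title[Pseudomodes of Berezin-Toeplitz operators]
{On the pseudomodes of Berezin-Toeplitz operators: a proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

A unit vector $\psi$ is an $\epsilon$-pseudomode of an operator $Q$ at
$\lambda\in\bbC$ if
\[
\norm{(Q-\lambda)\psi}\leq\epsilon .
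\]
For normal $Q$ this forces $\lambda$ to lie within $\epsilon$ of the
spectrum. Without normality it does not, and semiclassical operators
give striking examples. Davies, \cite{Dav}, found very accurate
pseudomodes for Schr\"odinger operators with complex potentials.
Zworski, \cite{Z}, traced their existence to the condition
\begin{equation}\label{bracket}
\PB{\Re f}{\Im f}(x_0)<0
\end{equation}
on the symbol, which comes from H\"ormander's work on unsolvable
equations, \cite{Ho60}. The pseudodifferential theory was developed by
Dencker, Sj\"ostrand and Zworski, \cite{DSZ}, and a counterpart for
large matrices by Trefethen and Chapman, \cite{TC}.

\medskip
Borthwick and Uribe, \cite{BU}, treated Berezin-Toeplitz operators on a
compact K\"ahler manifold. Their main theorem gives pseudomodes
concentrated at $x_0$ when (\ref{bracket}) holds, and excludes them when
the bracket is positive. For existence they solve an infinite sequence
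of transport equations in the Hermite calculus of Boutet de Monvel and
Guillemin, \cite{BG}, and take a Borel sum. For exclusion they invoke
the subellipticity theorem of \cite[Ch.~27]{Ho4}. The other standard
methods for problems of this type are a complex WKB expansion (as in
\cite{DSZ}) or a normal form for existence, and a positive commutator
for exclusion. These also build the pseudomode to all orders, and the
Toeplitz calculus that they call for rests on the asymptotics of the
Szeg\"o kernel.

\medskip
Here we derive both statements from a single weighted inequality. The
bracket is a positive multiple of $|\del f|^2-|\dbar f|^2$, and each of
these two terms has a simple meaning. Let $\psi$ be a normalized
holomorphic section of the $N$-th power of the line bundle, concentrated
near $x_0$. To leading order, the uncertainty principle says that
$f\psi$ has norm at least $|\del f|/\sqrt N$, and the $L^2$ estimate for
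$\dbar$ says that projecting onto holomorphic sections removes at most
$|\dbar f|/\sqrt N$. Where the bracket is positive, the operator is
therefore bounded below by $c/\sqrt N$. Where it is negative the
adjoint is bounded below, so by duality a Gaussian with error
$o(1/\sqrt N)$ can be corrected to a pseudomode in one step.

The only non-elementary result we quote is H\"ormander's $L^2$ estimate
for $\dbar$. No kernel asymptotics, symbolic calculus, eikonal or
transport equations, or Borel summation are involved. For this reason
the symbol need only be $C^1$, and the error improves from
$O(N^{-\infty})$ to $O(e^{-c\sqrt N})$. We do not treat the additional
result of \cite{BU} on boundary points of finite type (Theorem 1.2
there).

\medskip
The individual devices are known. The weighted $\dbar$ estimate of
Lemma \ref{Proj} is of the type introduced by Donnelly and Fefferman,
\cite{DF}, and used by Delin, \cite{Del}; we prove it by the trick of
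Berndtsson and Charpentier, \cite{BC}. Weights $e^{\epsilon\sqrt N r}$
were applied to eigenfunctions of self-adjoint Toeplitz operators by
Kordyukov, \cite{Ko}, and, for symbols of low regularity, by Deleporte,
\cite{Dep}. Our Gaussians are squeezed versions of Tian's peak
sections, \cite{Ti}, and their flat model appears in \cite[\S4.1]{BU}.
Solving an equation by means of a weighted estimate for its adjoint is
the method of \cite{Ho65}, and the fact that under (\ref{bracket}) an
operator is microlocally onto, with a kernel, goes back to Duistermaat
and Sj\"ostrand, \cite{DS}. What we have not seen elsewhere is the proof
obtained by combining them.

\subsection{The main results}

Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension
$n\geq1$, and $L\to X$ a holomorphic line bundle with a smooth Hermitian
metric of curvature $\omega$. Write $\calH_N$ for the space of
holomorphic sections of $L^{\otimes N}$, and $\Pi=\Pi_N$ for the
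orthogonal projection of $L^2(X,L^{\otimes N})$ onto it. By a
Berezin-Toeplitz operator with principal symbol $f$ we mean a sequence
\begin{equation}\label{BT}
T_N:\calH_N\to\calH_N,\qquad T_N\psi=\Pi(f_N\psi),\qquad
\sup_X|f_N-f|=O(1/N),
\end{equation}
where the $f_N$ are bounded measurable functions. This includes the
multipliers $f_N\sim f+N^{-1}f^{(1)}+\cdots$ of \cite{BU}. All
statements concern large $N$.

Consider a sequence $\psi_N\in\calH_N$ whose norms grow at most
polynomially. A point lies outside its {\em microsupport} if it has a
neighborhood $W$ with $\sup_W|\psi_N|=O(N^{-\infty})$. (See \S\ref{MS}
for the equivalent definition by wave-front sets.) The following
contains Theorem 1.1 of \cite{BU}.

\begin{theorem}\label{Main}
Let $\{T_N\}$ be as in (\ref{BT}), with $f\in C^1(X,\bbC)$.

\noindent
{\bf 0.} Uniformly in $\lambda\in\bbC$,
\[
\inf_{0\neq\psi\in\calH_N}\frac{\norm{(T_N-\lambda)\psi}}{\norm{\psi}}
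=\min_X|f-\lambda|+O(N^{-1/2}).
\]

\noindent
{\bf 1.} If $\lambda=f(x_0)$ and $\PB{\Re f}{\Im f}(x_0)<0$, there are
$c>0$ and unit vectors $\psi_N\in\calH_N$, with microsupport equal to
$\{x_0\}$, such that
\[
\norm{(T_N-\lambda)\psi_N}=O(e^{-c\sqrt N}).
\]

\noindent
{\bf 2.} If $\lambda=f(x_0)$ and $\PB{\Re f}{\Im f}(x_0)>0$, there are
$C,c>0$ and a neighborhood $W$ of $x_0$ such that for all
$\psi\in\calH_N$
\begin{equation}\label{exclusion}
\sup_W|\psi|\leq CN^n\Bigl(\sqrt N\,\norm{(T_N-\lambda)\psi}
+e^{-c\sqrt N}\norm{\psi}\Bigr).
\end{equation}
In particular, if
$\norm{(T_N-\lambda)\psi_N}=O(N^{-\infty})\norm{\psi_N}$, then $x_0$ is
not in the microsupport of $\{\psi_N\}$.
\end{theorem}

Three lemmas are proved in \S2. In \S3 we deduce the weighted
inequality and then the theorem. The examples in \S4 and the comments
on definitions in \S5 are not used in the proof.

\section{Preliminaries}

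\subsection{Setup and strategy}\label{Setup}

If $\sigma$ is a local holomorphic frame of $L$ and
$|\sigma|^2=e^{-\Phi}$, then $\omega=i\del\dbar\Phi$. A vector
$V=\sum V_j\del_j$ of type $(1,0)$, where $\del_j=\del/\del z_j$, has
length given by $|V|^2=\sum V_j\overline{V_k}\,\del_j\dbar_k\Phi$, and
forms carry the dual norms. With the sign convention of \cite{BU},
\begin{equation}\label{PB}
2\PB{\Re f}{\Im f}=|\del f|^2-|\dbar f|^2.
\end{equation}
Indeed, at a point where the $\del_j$ are orthonormal we have
$\omega=2\sum dx_j\wedge dy_j$, and the Jacobian of $(\Re f,\Im f)$ with
respect to $(x_j,y_j)$ is $|\del_jf|^2-|\dbar_jf|^2$. Other
normalizations of $\omega$ change (\ref{PB}) only by a positive factor.

We will use H\"ormander's theorem, \cite{Ho65}, in the following form
(see \cite[Ch.~VIII, \S6]{Dem}, applied to $F\otimes K_X^{-1}$).

\smallskip
{\em Let $F\to X$ be a holomorphic line bundle with a smooth Hermitian
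metric, whose curvature satisfies
$i\Theta(F)+\operatorname{Ric}(\omega)\geq\kappa\omega$ for a constant
$\kappa>0$. Then every $\dbar$-closed, square-integrable $(0,1)$-form
$\xi$ with values in $F$ equals $\dbar u$ for some section $u$ with
$\kappa\norm{u}^2\leq\norm{\xi}^2$.}
\smallskip

\noindent
The solution of least norm is the one orthogonal to the holomorphic
sections. Hence every $C^1$ section $u$ orthogonal to them satisfies
\begin{equation}\label{Hor}
\kappa\norm{u}^2\leq\norm{\dbar u}^2.
\end{equation}

All localization will be done with weights. Given a smooth function
$r:X\to\bbR$ and $0<\epsilon<1$, put
\[
\rho=\epsilon\sqrt N\,r,\qquad \norm{s}_\pm=\norm{e^{\pm\rho}s}.
\]
We will prove an a priori estimate in the norm $\norm{\cdot}_-$, and
construct pseudomodes in the dual norm $\norm{\cdot}_+$.
{\em Constants $C$ may depend on $r$ and the other fixed data, but not
on $N$, $\epsilon$ or the section being estimated. We always take
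$\epsilon$ sufficiently small in terms of the fixed data, and
$N\geq\epsilon^{-2}$.} The norms $\norm{\cdot}_\pm$ come from metrics on
$L^{\otimes N}$ of curvature
$N\omega\mp2i\del\dbar\rho=N\omega+O(\sqrt N)$. Since
$\sqrt N\leq\epsilon N$, inequality (\ref{Hor}) holds for each of these
metrics with $\kappa=(1-C\epsilon)N$.

To pass from $L^2$ bounds to pointwise ones, let $K$ be a compact subset
of an open set $\Omega\subset X$. Then, for large $N$,
\begin{equation}\label{mean}
\sup_K|\psi|\leq CN^n\norm{\psi}_{L^2(\Omega)},\qquad\psi\in\calH_N.
\end{equation}
This is the mean value inequality for holomorphic functions on balls of
radius $1/N$ in finitely many fixed charts, since the oscillation of
$N\Phi$ on such a ball is bounded.

\subsection{Two inequalities}

In Lemma \ref{Proj}(a) and Lemma \ref{Unc} it is essential that the
constants are close to one.

\begin{lemma}\label{Proj}
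For either choice of sign:
\begin{itemize}
\item[(a)] $\sqrt N\,\norm{s-\Pi s}_\pm\leq(1+C\epsilon)\norm{\dbar s}_\pm$
for every $C^1$ section $s$ of $L^{\otimes N}$;
\item[(b)] $\norm{\Pi s}_\pm\leq2\norm{s}_\pm$ for every $L^2$ section $s$.
\end{itemize}
\end{lemma}
\begin{proof}
Replacing $r$ by $-r$ exchanges the signs, so we treat the upper one.
Let $u=s-\Pi s$. Then $e^{2\rho}u$ is orthogonal to $\calH_N$ for the
inner product of $\norm{\cdot}_-$, and
$\norm{e^{2\rho}u}_-=\norm{u}_+$. By (\ref{Hor}),
\[
(1-C\epsilon)\sqrt N\,\norm{u}_+\leq\norm{\dbar(e^{2\rho}u)}_-
=\norm{\dbar s+2u\,\dbar\rho}_+
\leq\norm{\dbar s}_++C\epsilon\sqrt N\,\norm{u}_+ ,
\]
which gives (a).

For (b), let $\psi=\Pi s$ and $t=e^{2\rho}\psi$. Then
$\norm{t}_-=\norm{\psi}_+$ and
$\norm{\dbar t}_-\leq C\epsilon\sqrt N\norm{\psi}_+$, so (a) gives
$\norm{\Pi t}_-\leq2\norm{\psi}_+$. Therefore
\[
\norm{\psi}_+^2=\inner{\Pi s}{t}=\inner{s}{\Pi t}
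\leq2\norm{s}_+\norm{\psi}_+ .\qedhere
\]
\end{proof}

The second inequality is a form of the uncertainty principle, and is
proved, as usual, by integrating by parts.

\begin{lemma}\label{Unc}
Let $V$ be a smooth vector field of type $(1,0)$ with $|V|\leq1$, and
let $g\in C^1(X,\bbC)$. Then for all $\psi\in\calH_N$
\[
\Bigl|\int_X(Vg)\,|\psi|^2e^{-2\rho}\Bigr|
\leq(1+C\epsilon)\sqrt N\,\norm{g\psi}_-\norm{\psi}_- .
\]
\end{lemma}
\begin{proof}
The operator $\calL=\sum V_j\overline{V_k}\,\del_j\dbar_k$ is globally
defined and independent of $N$. Set
\[
m=|\psi|^2e^{-2\rho},\qquad p=\calL m+(N|V|^2+2\calL\rho)\,m .
\]
Locally $m=|G|^2e^{-h}$, with $G$ holomorphic and $h=N\Phi+2\rho$.
Differentiation gives
\[
Vm=(VG-G\,Vh)\,\overline{G}e^{-h},\qquad
p=\calL m+m\,\calL h=|VG-G\,Vh|^2e^{-h}.
\]
Thus $p\geq0$ and $|Vm|^2=pm$. Integration by parts shows that
$|\int\calL m|\leq C\int m$, and so
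$\int p\leq(N+C\sqrt N)\norm{\psi}_-^2$. Finally, by Cauchy-Schwarz,
\[
\Bigl|\int(Vg)\,m\Bigr|
=\Bigl|\int g\,(Vm+m\operatorname{div}V)\Bigr|
\leq\norm{g\psi}_-\Bigl[\Bigl(\int p\Bigr)^{1/2}+C\norm{\psi}_-\Bigr],
\]
and the last factor is at most
$(\sqrt N+C)\norm{\psi}_-\leq(1+C\epsilon)\sqrt N\norm{\psi}_-$.
\end{proof}

\subsection{Gaussian states}\label{Gauss}

Fix $x_0\in X$. After an affine change of coordinates, and after
multiplying $\sigma$ by the exponential of a holomorphic polynomial of
degree two, we may assume that $z(x_0)=0$ and
\begin{equation}\label{normal}
\Phi(z)=|z|^2+O(|z|^3).
\end{equation}
Let $q$ be a holomorphic quadratic form with
\begin{equation}\label{squeeze}
2|q(z)|\leq\tau|z|^2\quad\text{for some }\tau<1 .
\end{equation}
Then $\Phi+2\Re q$ is comparable to $|z|^2$ on a small ball $B$ centered
at $0$. Choose $\chi\in C_0^\infty(B)$ equal to one near $0$, and define
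\[
\gamma=N^{n/2}e^{-Nq}\sigma^{\otimes N}\ \text{ on }B,\qquad
\varphi_N=\Pi(\chi\gamma),
\]
with $\gamma$ extended by zero outside $B$.

\begin{lemma}\label{Trial}
Suppose that $r\geq0$ and $r(x_0)=0$, and let $T_N$ be as in
Theorem \ref{Main}. Then:
\begin{itemize}
\item[(a)] $\liminf\norm{\varphi_N}>0$ and $\norm{\varphi_N}_+=O(1)$;
\item[(b)] $\norm{(T_N-f(x_0))\varphi_N}_+=O(N^{-1/2})$;
\item[(c)] if $f=\zbar_1+\del_1q+o(|z|)$, then
$\norm{T_N\varphi_N}_+=o(N^{-1/2})$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $f(x_0)=0$. Since $0\leq\rho\leq C\sqrt N|z|^2$, on $B$
we have for large $N$
\[
N^ne^{-CN|z|^2}\leq|\gamma|^2\leq e^{2\rho}|\gamma|^2
\leq N^ne^{-N|z|^2/C}.
\]
Substituting $z/\sqrt N$ for $z$ in the integrals, we see that
$\norm{\chi\gamma}\geq1/C$, that $\norm{\gamma}_+\leq C$, and that for a
fixed bounded function $A$
\begin{equation}\label{moments}
\norm{A\gamma}_+=
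\begin{cases}
O(N^{-1/2})&\text{if }A=O(|z|),\\
o(N^{-1/2})&\text{if }A=o(|z|),
\end{cases}
\end{equation}
the second case by dominated convergence. Now
$\dbar(\chi\gamma)=\gamma\,\dbar\chi$ and $|\dbar\chi|=O(|z|)$, so
Lemma \ref{Proj}(a) gives $\norm{\varphi_N-\chi\gamma}_+=O(1/N)$. This
proves (a). By Lemma \ref{Proj}(b) it also gives
\begin{equation}\label{reduce}
\norm{T_N\varphi_N-\Pi(f\chi\gamma)}_+=O(1/N),
\end{equation}
and (b) follows from (\ref{moments}) and Lemma \ref{Proj}(b).

For (c), let $\ell=\del_1(\Phi+q)$ and write the volume form as
$J\,dx\,dy$. If $G$ is holomorphic on $B$ then $\del_1\overline G=0$, so
\[
\int\ell\,\chi\,e^{-N(\Phi+q)}\,\overline G\,J\,dx\,dy
=\frac1N\int\del_1(\chi J)\,e^{-N(\Phi+q)}\,\overline G\,dx\,dy .
\]
Hence
$\Pi(\ell\chi\gamma)=N^{-1}\Pi\bigl(J^{-1}\del_1(\chi J)\,\gamma\bigr)$,
which is $O(1/N)$ in the norm $\norm{\cdot}_+$. By (\ref{normal}) and
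the hypothesis, $f-\ell=o(|z|)$. Therefore
$\norm{\Pi((f-\ell)\chi\gamma)}_+=o(N^{-1/2})$ by (\ref{moments}), and
(c) follows from (\ref{reduce}).
\end{proof}

\section{Proofs}

\subsection{The weighted inequality}

\begin{proposition}\label{Key}
Let $S_N=\Pi g_N$ be a Berezin-Toeplitz operator with principal symbol
$g\in C^1(X,\bbC)$, and suppose that $|\del g|>|\dbar g|$ at $x_0$. Then
$x_0$ has an open neighborhood $U$ with the following property. If
$r\geq0$ is smooth and is positive on $X\setminus U$, and $\epsilon$ is
small enough, there is $c>0$ such that
\begin{equation}\label{key}
\norm{\psi}_-\leq C\sqrt N\,\norm{S_N\psi}_-+Ce^{-c\sqrt N}\norm{\psi},
\qquad\psi\in\calH_N .
\end{equation}
\end{proposition}
\begin{proof}
Choose numbers $a,b$ with $|\del g(x_0)|>a>b>|\dbar g(x_0)|$, and a
smooth $(1,0)$ vector field $V$ with $|V|\leq1$ and
$Vg(x_0)=|\del g(x_0)|$. Let $U$ be a small ball around $x_0$ on which
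$\Re Vg>a$ and $|\dbar g|<b$. Put
\[
E=\norm{e^{-\rho}\psi}_{L^2(X\setminus U)},\qquad
c=\epsilon\min_{X\setminus U}r ,
\]
so that $E\leq\norm{\psi}_-$ and $E\leq e^{-c\sqrt N}\norm{\psi}$.

The integral in Lemma \ref{Unc} has real part at least
$a\norm{\psi}_-^2-CE^2$. Dividing by $\norm{\psi}_-$, we get
\begin{equation}\label{lower}
a\norm{\psi}_-\leq(1+C\epsilon)\sqrt N\,\norm{g\psi}_-+CE .
\end{equation}
On the other hand,
\[
g\psi=S_N\psi+(I-\Pi)(g\psi)+\Pi\bigl((g-g_N)\psi\bigr),
\]
and $\norm{\dbar(g\psi)}_-=\norm{\psi\,\dbar g}_-\leq b\norm{\psi}_-+CE$.
Applying parts (a) and (b) of Lemma \ref{Proj} to the last two terms, we
get
\begin{equation}\label{upper}
\sqrt N\,\norm{g\psi}_-\leq\sqrt N\,\norm{S_N\psi}_-
+(b+C\epsilon)\norm{\psi}_-+CE .
\end{equation}
Together, (\ref{lower}) and (\ref{upper}) give
\[
(a-b-C\epsilon)\norm{\psi}_-\leq C\sqrt N\,\norm{S_N\psi}_-+CE .
\]
This implies (\ref{key}) once $C\epsilon\leq(a-b)/2$.
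\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\noindent{\em Part 0.}
Take $r=0$. By Lemma \ref{Proj}(a), applied to $s=f\psi$, we have
$\norm{T_N\psi-f\psi}\leq CN^{-1/2}\norm{\psi}$ for $\psi\in\calH_N$.
Hence
\[
\norm{(T_N-\lambda)\psi}\geq
\bigl(\min_X|f-\lambda|-CN^{-1/2}\bigr)\norm{\psi}.
\]
For the reverse inequality, let $x_0$ minimize $|f-\lambda|$ and use
Lemma \ref{Trial}(a),(b) with $q=0$:
\[
\norm{(T_N-\lambda)\varphi_N}\leq
\bigl(|f(x_0)-\lambda|+CN^{-1/2}\bigr)\norm{\varphi_N}.
\]
Within a fixed chart, the changes of coordinates and frame leading to
(\ref{normal}) can be chosen to depend continuously on $x_0$. Since $X$
is compact, the constants are uniform in $x_0$, and so in $\lambda$.

\medskip
\noindent{\em Part 1.}
We may assume $\lambda=0$. We first choose the Gaussian. By (\ref{PB}),
$|\del f|<|\dbar f|$ at $x_0$. Multiply $T_N$ by a positive constant so
that $|\dbar f(x_0)|=1$. Unitary changes of coordinates preserve
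(\ref{normal}). One such change gives $\dbar f(x_0)=d\zbar_1$, and a
second one, in $z_2,\dots,z_n$, gives
\[
f=\zbar_1+\alpha z_1+\beta z_2+o(|z|),\qquad
\beta\geq0,\quad|\alpha|^2+\beta^2<1 .
\]
Let
\[
q=\tfrac12\bigl(\alpha z_1^2+2\beta z_1z_2-\overline\alpha z_2^2\bigr).
\]
(If $n=1$, put $\beta=0$ and $z_2=0$.) The matrix
$\left(\begin{smallmatrix}\alpha&\beta\\ \beta&-\overline\alpha
\end{smallmatrix}\right)$ has orthogonal columns of length
$\tau=(|\alpha|^2+\beta^2)^{1/2}$, so (\ref{squeeze}) holds. Moreover
$f=\zbar_1+\del_1q+o(|z|)$, as required in Lemma \ref{Trial}(c).

We now correct $\varphi_N$. The adjoint $T_N^*=\Pi\overline{f_N}$ has
principal symbol $\overline f$, and
$|\del\overline f|=|\dbar f|>|\del f|=|\dbar\,\overline f|$ at $x_0$.
Take a smooth $r\geq0$ vanishing exactly at $x_0$, and fix $\epsilon$ so
that Proposition \ref{Key} applies to $T_N^*$. Since
$\norm{T_N\varphi_N}_+=o(N^{-1/2})$, there are numbers $\delta_N\to0$
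such that for all $\eta\in\calH_N$
\[
|\inner{\eta}{T_N\varphi_N}|\leq\norm{\eta}_-\norm{T_N\varphi_N}_+
\leq\delta_N\Bigl(\norm{e^{-\rho}T_N^*\eta}^2
+\norm{e^{-c\sqrt N}\eta}^2\Bigr)^{1/2}.
\]
In other words,
\[
\bigl(e^{-\rho}T_N^*\eta,\ e^{-c\sqrt N}\eta\bigr)\longmapsto
\inner{\eta}{T_N\varphi_N}
\]
is a linear functional of norm at most $\delta_N$ on a
finite-dimensional subspace of $L^2(X,L^{\otimes N})\oplus\calH_N$. It
is represented by a pair $(v,w)$ with $\norm{v},\norm{w}\leq\delta_N$:
\[
\inner{\eta}{T_N\varphi_N}=\inner{e^{-\rho}T_N^*\eta}{v}
+e^{-c\sqrt N}\inner{\eta}{w}\qquad\text{for all }\eta\in\calH_N .
\]
This identity says that
\[
\psi_N:=\varphi_N-\Pi(e^{-\rho}v)\qquad\text{satisfies}\qquad
T_N\psi_N=e^{-c\sqrt N}w .
\]
By Lemma \ref{Proj}(b),
\[
\norm{\psi_N-\varphi_N}\leq\norm{\psi_N-\varphi_N}_+\leq2\norm{v}
\leq2\delta_N .
\]
So, by Lemma \ref{Trial}(a), $\norm{\psi_N}$ is bounded away from zero
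and $\norm{\psi_N}_+$ is bounded. After normalization we have unit
vectors with
\[
\norm{T_N\psi_N}=O(e^{-c\sqrt N}),\qquad
\norm{e^{\epsilon\sqrt N r}\psi_N}=O(1).
\]
The second bound and (\ref{mean}) show that no point other than $x_0$
is in the microsupport. If $x_0$ were not in it either, compactness of
$X$ would give $\norm{\psi_N}=O(N^{-\infty})$, which is false.

\medskip
\noindent{\em Part 2.}
By (\ref{PB}), Proposition \ref{Key} applies to $S_N=T_N-\lambda$.
Choose $r$ there to vanish on an open neighborhood $\Omega$ of $x_0$
with $\overline\Omega\subset U$. Then
$\norm{\psi}_{L^2(\Omega)}\leq\norm{\psi}_-$ and
$\norm{S_N\psi}_-\leq\norm{S_N\psi}$. Thus (\ref{key}) and (\ref{mean})
give (\ref{exclusion}) for any neighborhood $W$ of $x_0$ with
$\overline W\subset\Omega$. \qed

\section{Examples}

\subsection{The model operator}

The plane is not compact, but it shows the mechanism with no error
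terms. Take $\Phi=|z|^2$ and $f=\zbar+\mu z$, so that
$T_N=N^{-1}\frac{d}{dz}+\mu z$ on Bargmann space, as in
\cite[\S4.1]{BU}. Here $|\del f|=|\mu|$ and $|\dbar f|=1$. For
polynomials $\psi$, Lemmas \ref{Proj}(a) and \ref{Unc} with $r=0$ become
\[
\sqrt N\,\norm{(I-\Pi)(f\psi)}=\norm{\psi},\qquad
\sqrt N\,\norm{f\psi}\geq|\mu|\,\norm{\psi}.
\]
Thus $\sqrt N\,T_N$ is bounded below when $|\mu|>1$. When $|\mu|<1$, the
form $q=\mu z^2/2$ satisfies (\ref{squeeze}), and $e^{-Nq}$ is an exact
null vector.

\subsection{The torus}

On $\bbC/(\mathbb Z+i\mathbb Z)$, with $z=x+iy$, the bracket
$\PB{\Re f}{\Im f}$ is a positive multiple of
$\Im(\overline{f_x}f_y)$. Part 1 therefore applies to a $C^1$ symbol
wherever $f_x\neq0$ and $\Im(f_y/f_x)<0$, which is the twist condition
of \cite{TC}. This does not reprove the theorem of Trefethen and
Chapman. Their matrix entries are point values of the coefficient
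functions, whereas those of $\Pi f$ are Gaussian averages (see
\cite[\S4.2]{BU}), and their errors are $O(e^{-cN})$.

\section{Final Remarks}

\subsection{On the definition of microsupport}\label{MS}

In \cite{BU} the $\psi_N$ are regarded as functions on the unit circle
bundle $P\subset L^*$, and the microsupport is introduced as the
projection to $X$ of the wave-front set of the distribution
$u=\sum_N\psi_N$. (Polynomial growth of the norms is what makes $u$ a
distribution.) As noted there, this agrees with the definition we have
used. To check it, observe that since the fibers of $P$ are compact, $x$
is outside the projection exactly when $u$ is smooth over a
neighborhood of $x$. In that case the Fourier components $\psi_N$ of $u$
along the fibers decay rapidly, uniformly near $x$. Conversely, suppose
that they do. Cauchy's estimates on balls of radius $1/N$ show that each
derivative of $\psi_N$ costs a factor $O(N)$, so the series converges in
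$C^\infty$ over a smaller neighborhood.

\subsection{On negligible remainders}

Some authors allow a Berezin-Toeplitz operator to differ from
(\ref{BT}) by an arbitrary operator of norm $O(N^{-\infty})$. For such
operators Theorem \ref{Main} remains true, by the triangle inequality,
with $O(N^{-\infty})$ in place of $e^{-c\sqrt N}$.

\begin{thebibliography}{99}

\bibitem{BC} B. Berndtsson and Ph. Charpentier, {\em A Sobolev mapping
property of the Bergman kernel}, Math. Z. {\bf 235} (2000), 1--10.

\bibitem{BU} D. Borthwick and A. Uribe, {\em On the pseudospectra of
Berezin-Toeplitz operators}, Methods Appl. Anal. {\bf 10} (2003);
arXiv:math/0304182.

\bibitem{BG} L. Boutet de Monvel and V. Guillemin, {\em The Spectral
Theory of Toeplitz Operators}, Ann. of Math. Studies {\bf 99},
Princeton University Press, 1981.

\bibitem{Dav} E. B. Davies, {\em Semi-classical states for
non-self-adjoint Schr\"odinger operators}, Comm. Math. Phys. {\bf 200}
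(1999), 35--41.

\bibitem{Dep} A. Deleporte, {\em Fractional exponential decay in the
forbidden region for Toeplitz operators}, arXiv:2001.07921.

\bibitem{Del} H. Delin, {\em Pointwise estimates for the weighted
Bergman projection kernel in $\bbC^n$, using a weighted $L^2$ estimate
for the $\dbar$ equation}, Ann. Inst. Fourier {\bf 48} (1998), 967--997.

\bibitem{Dem} J.-P. Demailly, {\em Complex Analytic and Differential
Geometry}, online book, Institut Fourier, Grenoble, 2012.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski,
{\em Pseudospectra of semiclassical (pseudo-)differential operators},
Comm. Pure Appl. Math. {\bf 57} (2004), 384--415.

\bibitem{DF} H. Donnelly and C. Fefferman, {\em $L^2$-cohomology and
index theorem for the Bergman metric}, Ann. of Math. {\bf 118} (1983),
593--618.

\bibitem{DS} J. J. Duistermaat and J. Sj\"ostrand, {\em A global
construction for pseudo-differential operators with non-involutive
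characteristics}, Invent. Math. {\bf 20} (1973), 209--225.

\bibitem{Ho60} L. H\"ormander, {\em Differential equations without
solutions}, Math. Ann. {\bf 140} (1960), 169--173.

\bibitem{Ho65} L. H\"ormander, {\em $L^2$ estimates and existence
theorems for the $\dbar$ operator}, Acta Math. {\bf 113} (1965),
89--152.

\bibitem{Ho4} L. H\"ormander, {\em The Analysis of Linear Partial
Differential Operators IV}, Springer, 1985.

\bibitem{Ko} Yu. A. Kordyukov, {\em Semiclassical spectral analysis of
Toeplitz operators on symplectic manifolds: the case of discrete wells},
Math. Z. {\bf 296} (2020), 911--943.

\bibitem{Ti} G. Tian, {\em On a set of polarized K\"ahler metrics on
algebraic manifolds}, J. Differential Geom. {\bf 32} (1990), 99--130.

\bibitem{TC} L. N. Trefethen and S. J. Chapman, {\em Wave packet
pseudomodes of twisted Toeplitz matrices}, Comm. Pure Appl. Math.
{\bf 57} (2004), 1233--1264.

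\bibitem{Z} M. Zworski, {\em A remark on a paper of E. B. Davies},
Proc. Amer. Math. Soc. {\bf 129} (2001), 2955--2957.

\end{thebibliography}

\end{document}
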